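\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\DIV}{Div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hM}{\widehat{M}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\title{Polarized $T$-Varieties of Arbitrary Complexity\\ and Their Families}
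\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence of Ilten and S\"u\ss{} between divisorial polytopes and polarized complexity-one $T$-varieties to every complexity and every characteristic, and then to flat families over an arbitrary Noetherian base. Examples show that the definition they proposed for higher complexity has to be modified, and that in families the quotient has to vary with the weight.
\end{abstract}

\section*{Introduction}
Lattice polytopes classify polarized toric varieties. Ilten and S\"u\ss{} \cite[theorem 3.2]{IS} extended this classification to complex $T$-varieties of complexity one, using concave functions from a polytope to the $\QQ$-divisors on a curve. They expected a similar correspondence in higher complexity. The purpose of this paper is to establish one in every complexity, both for single varieties and for families.

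Let $Y$ be a normal projective variety and $M$ a lattice. For us, a \emph{divisorial polytope} is a piecewise affine concave function
$$\Psi=\sum_P\Psi_P\cdot P:\Box\to\DIV_\QQ Y$$
on a polytope $\Box\subset M_\QQ$ with two properties:
\begin{enumerate}
\item $\Psi(u)$ is semiample for all $u$, and big for $u$ in the interior of $\Box$;
\item if $y\in Y$ and the graph of $\sum_{P\ni y}\Psi_P$ has a vertex over $u$, then $u\in M$, and $\Psi(u)$ is principal near the fiber through $y$ of its semiample fibration.
\end{enumerate}
On a curve this is the notion of \cite{IS}. Our first result, theorem \ref{thm:main}, says that polarized $T$-varieties of complexity $c$ correspond bijectively to minimal divisorial polytopes on varieties of dimension $c$. The proposal in \cite{IS} was to ask instead for ampleness in the interior of $\Box$, semiampleness at its vertices, and integrality of the graph of each $\Psi_P$. We show that this fails in both directions for every $c\geq2$. For log terminal varieties, however, their integrality condition is the right one once it is imposed on all birational models of $Y$.

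Our second result, theorem \ref{thm:family}, classifies flat families of polarized $T$-varieties and their isomorphisms, locally on the base. The base may be nonreduced or of mixed characteristic, and the normal fibers may have any complexity and any singularities. A single family $Y$ no longer suffices. We let the model vary from cell to cell of a subdivision of $\Box$, and require concavity only between neighboring cells and only in codimension one. The main point is that these conditions are enough, which we deduce from a negativity lemma for families.

The closest earlier work is the description of normal affine $T$-varieties by polyhedral divisors, due to Altmann and Hausen \cite{AH} and extended to arbitrary fields in \cite{MN}. Applied to affine cones it gives condition 1, but it does not say which cones come from line bundles. Ilten and Vollmert \cite{IV2} attach a concave function to an invariant divisor in any complexity and compute the polyhedral divisor of certain cones. In complexity one, families were constructed from Minkowski decompositions in \cite{IV1}, and their divisors were studied in \cite{HI}. Versality results for certain affine threefolds and in the affine toric setting are in \cite{De,ACF,Fi}. Conditions (F1) and (F3) below have counterparts in \cite[section 2]{IV1}.

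Section \ref{sec:rings} recalls polyhedral divisors in the form we need. In section \ref{sec:dpoly} we prove the correspondence over a field and compare it with the proposal of \cite{IS}. Section \ref{sec:rel} contains the negativity lemma, and section \ref{sec:fam} the classification of families.

\section{Polyhedral Divisors and Graded Rings}\label{sec:rings}
In this section and the next we work over an algebraically closed field $\Bbbk$. Let $T$ be the torus with character lattice $M$. Put $\hM=M\times\ZZ$, and call the last coordinate the \emph{height}. A \emph{polarized $T$-variety} is a normal projective variety $X$ with a scheme-theoretically faithful $T$-action and an ample $T$-linearized line bundle $\LL$. Its complexity is $\dim X-\dim T$. Its section ring $\bigoplus_{k\geq0}H^0(X,\LL^k)$ is a \emph{cone ring}. By this we mean a normal $\hM$-graded domain which is generated over $\Bbbk$ by finitely many homogeneous elements of positive height, and whose weights generate $\hM$.

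Let $\Box\subset M_\QQ$ be a full-dimensional polytope, and let $\omega$ be the cone over $\Box\times\{1\}$. Let $Y$ be a normal projective variety with function field $K$. Consider a finite sum $\Psi=\sum\Psi_P\cdot P$ over prime divisors of $Y$, with $\Psi_P:\Box\to\QQ$ concave and piecewise affine. We extend $\Psi$ to $\omega$ by $\Psi(ku,k)=k\Psi(u)$ and set
$$\A=\bigoplus_{w\in\omega\cap\hM}\CO_Y(\lfloor\Psi(w)\rfloor)\chi^w,\qquad R(\Psi)=H^0(Y,\A)\subset K[\hM].$$
The ring $R(\Psi)$ is normal. Indeed, it is cut out of $K[\omega\cap\hM]$ by the valuations $\sum f_w\chi^w\mapsto\min_w(\ord_Pf_w+\ell(w))$, where $\ell$ is a linear piece of $\Psi_P$.

A nonzero $x=f\chi^w\in R(\Psi)$ has the zero divisor $Z(x)=\Div f+\Psi(w)$. We say that $x$ \emph{vanishes} at the points of its support. For elements $x_i$ of weights $w_i$ we have
\begin{equation}\label{eq:zero}
Z\Big(\prod x_i\Big)=\sum Z(x_i)+\Big(\Psi\big(\sum w_i\big)-\sum\Psi(w_i)\Big),
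\end{equation}
and the last term is effective.

\begin{defn}
We call $\Psi$ \emph{proper} if $\Psi(u)$ is $\QQ$-Cartier and semiample for all $u\in\Box$, and big for interior $u$. A proper $\Psi$ is \emph{minimal} if on each curve in $Y$ some $\Psi(u)$ has positive degree. An \emph{isomorphism} between functions $\Psi,\Psi'$ on $\Box$ consists of an isomorphism $\gamma:Y\to Y'$ and a homomorphism $a:\hM\to K^*$ with $\gamma^*\Psi'(w)=\Psi(w)+\Div a(w)$.
\end{defn}

For proper $\Psi$ and $0\neq w\in\omega$, let $\varphi_w:Y\to Y_w=\proj\bigoplus_jR(\Psi)_{jw}$ be the semiample fibration of $\Psi(w)$. We write $\varphi_u$ and $Y_u$ if $w=(u,1)$. The following is essentially contained in \cite{AH}. We give a short proof valid in all characteristics.

\begin{prop}\label{prop:ah}
Every proper $\Psi$ is the pullback of a minimal one along a birational morphism. The map $\Psi\mapsto R(\Psi)$ is a bijection from isomorphism classes of minimal proper functions to isomorphism classes of cone rings. The fraction field of $R(\Psi)$ is that of $K[\hM]$.
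\end{prop}

The proof uses a finiteness criterion, for which $\Psi$ need not be assumed proper.

\begin{lemma}\label{lemma:finite}
Let $x_1,\ldots,x_r\in R(\Psi)$ be homogeneous. Suppose that for all $y\in Y$ and $0\neq w\in\omega$, some monomial in the $x_i$ whose weight is a positive multiple of $w$ does not vanish at $y$. Then $\A$ is finite over $\CO_Y[x_1,\ldots,x_r]$, and $R(\Psi)$ is finite over $\Bbbk[x_1,\ldots,x_r]$.
\end{lemma}
\begin{proof}
A monomial of weight $jw$ which does not vanish at $y$ generates $\A_{jw}$ at $y$. Hence $\A$ is integral over $\CO_Y[x_1,\ldots,x_r]$. It lies in a finitely generated field, so it is finite by the finiteness of integral closure. Thus $\A$ defines a coherent sheaf on $Y\times\mathbb{A}^r$, whose direct image on $\mathbb{A}^r$ is coherent.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:ah}]
Let $\Psi$ be proper. Subdivide $\Box$ into polytopes on which $\Psi$ is affine. For each vertex $u$ of the subdivision, choose sections without common zero of a multiple of $\Psi(u)$. Lemma \ref{lemma:finite} applies, so $R=R(\Psi)$ is finitely generated. For $e$ interior to $\omega$ and any $w\in\hM$, the divisor
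\begin{equation}\label{eq:der}
\Psi^e(w)=\Psi(w+je)-j\Psi(e)
\end{equation}
is independent of $j\gg0$. Since $\Psi(e)$ is big, it follows that the weights of $R$ generate $\hM$ and that its ring of homogeneous fractions is $K[\hM]$.

Let $F\subset\Box$ be a finite set containing the vertices of the subdivision and an interior point. Let $Y'$ be the normalization of the image of $Y$ in $\prod_{u\in F}Y_u$. Then $Y\to Y'$ is birational, and all $\Psi(u)$ descend to $Y'$. The sum $\sum_{u\in F}\Psi(u)$ is ample there, so the descended function is minimal. If $\Psi$ is itself minimal, no curve is contracted and $Y=Y'$. In this case $R\subset K[\hM]$ determines $Y$. It also determines $\Psi$, since semiampleness gives
\begin{equation}\label{eq:max}
\Psi_P(w)=\max\{-\ord_P(f)/j\mid j>0,\ 0\neq f\chi^{jw}\in R\}.
\end{equation}
A graded isomorphism $K[\hM]\cong K'[\hM]$ amounts to an isomorphism $K\cong K'$ and a homomorphism $\hM\to K^*$. This proves injectivity.

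Now let $R$ be a cone ring. Write its ring of homogeneous fractions as $K[\hM]$, and choose generators $x_i=f_i\chi^{w_i}$. Let $\omega$ be the cone spanned by the $w_i$. A \emph{circuit} is a primitive integral relation $\sum c_iw_i=0$ of minimal support. There are finitely many, so $K$ has a normal projective model $Y$ on which $\prod f_i^{c_i}$ defines a morphism to $\PP^1$ for every circuit $c$. Put
$$\ell_P(a)=-\sum a_i\ord_Pf_i,\qquad \Psi_P(w)=\max\Big\{\ell_P(a)\ \Big|\ a_i\in\QQ_{\geq0},\ \sum a_iw_i=w\Big\}.$$
Then $\Psi$ is concave and piecewise linear, and $R\subset R(\Psi)$.

Fix $y$ and $w$. Among the vectors allowed in this maximum, let $a$ maximize $\sum_{P\ni y}\ell_P$, and let $a'$ be any other. The difference $a'-a$ is a positive combination of circuits $c$ whose nonzero entries have the same signs as those of $a'-a$, see \cite[lemma 4.10]{St}. For each of these, $a+\varepsilon c$ is allowed for small $\varepsilon>0$, so $\sum_{P\ni y}\ell_P(c)\leq0$. But $\prod f_i^{c_i}$ or its inverse is regular at $y$, so no two terms of this sum have opposite signs. Hence $\ell_P(c)\leq0$ for all $P\ni y$, and $a$ maximizes each of these $\ell_P$. This says that $\prod x_i^{ja_i}$ does not vanish at $y$, where $j$ clears denominators.

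Therefore $\Psi(w)$ is $\QQ$-Cartier and semiample. By lemma \ref{lemma:finite}, $R(\Psi)$ is finite over $R$, and so equals $R$ by normality. Finally, choose $w'$ such that ratios of elements of $R_{w'}$ generate $K$. The weights of $R$ contain a translate of $\omega\cap\hM$. So for an interior lattice point $e$ we have $R_{je-w'}\neq0$ for $j\gg0$, and $\Psi(e)$ is big.
\end{proof}

\section{Divisorial Polytopes}\label{sec:dpoly}
For a closed point $y\in Y$ put $\Psi_y=\sum_{P\ni y}\Psi_P$. We call $u\in\Box$ a \emph{vertex at $y$} if $(u,\Psi_y(u))$ is a vertex of the graph of $\Psi_y$.

\begin{defn}
A \emph{divisorial polytope} is a proper $\Psi$ with the following property. For every $y\in Y$ and every vertex $u$ at $y$, we have $u\in M$, and $\Psi(u)$ is principal on a neighborhood of $\varphi_u^{-1}(\varphi_u(y))$.
\end{defn}

\begin{remark}
On a curve, this fiber is $\{y\}$ if $\deg\Psi(u)>0$, and is $Y$ otherwise. So our conditions imply those of \cite{IS}. Conversely, assume the conditions of \cite{IS} and let $\deg\Psi(u)=0$. By concavity, $\deg\Psi$ vanishes on the smallest face of $\Box$ containing $u$, and all $\Psi_P$ are affine there. Hence a multiple of $\Psi(u)$ is principal, and $u$ can be a vertex at a point only if it is a vertex of $\Box$. Thus the two definitions agree.
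\end{remark}

\begin{thm}\label{thm:main}
Let $\Psi$ be proper. Then $R(\Psi)$ is the section ring of a polarized $T$-variety if and only if $\Psi$ is a divisorial polytope. Consequently,
$$\Psi\mapsto\big(\proj R(\Psi),\CO(1)\big)$$
is a bijection from isomorphism classes of minimal divisorial polytopes on varieties of dimension $c$ to isomorphism classes of polarized $T$-varieties of complexity $c$.
\end{thm}

We first express the local condition in terms of sections.

\begin{lemma}\label{lemma:consecutive}
Let $D$ be a semiample $\QQ$-divisor on $Y$ with fibration $\varphi:Y\to Y_D$. Then $D$ is principal near the fiber through $y$ if and only if, for some $k\geq1$, both $kD$ and $(k+1)D$ have a section not vanishing at $y$.
\end{lemma}
\begin{proof}
Suppose that the support of $\Div f+D$ misses the fiber. Choose a section $g$ of some $mD$, pulled back from $Y_D$, which vanishes on this support but not at $y$. For $j\gg0$, the sections $g^j$ and $fg^j$ are as required. Conversely, let $f$ and $f'$ be such sections of $kD$ and $(k+1)D$. Their zero divisors are pulled back from $Y_D$, so they miss the whole fiber. Their difference is $D+\Div(f'/f)$.
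\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $R=R(\Psi)$, and suppose that $\Psi$ is a divisorial polytope. Fix $y$. For each vertex $u$ at $y$, lemma \ref{lemma:consecutive} gives $x,x'\in R$ of weights $k(u,1)$ and $(k+1)(u,1)$ which do not vanish at $y$. Let $U_y$ be the complement of their zero divisors and of all $P\not\ni y$ with $\Psi_P\neq0$.

Any $w\in\omega$ lies in the cone over a domain of linearity of $\Psi_y$. Each $\Psi_P$ with $P\ni y$ is linear on this cone, being a concave summand of a linear function. By \eqref{eq:zero}, some monomial in the products $xx'$ has weight a positive multiple of $w$ and no zero on $U_y$. Finitely many $U_y$ cover $Y$. By lemma \ref{lemma:finite}, $R$ is finite over the algebra generated by the corresponding products, so the sets $D_+(xx')$ cover $X=\proj R$.

On $D_+(xx')$, the fraction $x'/x$ is a unit of height one. Hence $\CO(1)$ is an ample line bundle with $\CO(k)=\CO(1)^k$, linearized by the grading. Its section ring agrees with $R$ in large heights, so equals $R$ by normality. The action is faithful because the weights generate $\hM$, and $\dim X=\dim Y+\dim T$.

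Conversely, let $R$ be the section ring of $(X,\LL)$, and let $u$ be a vertex at $y$. Choose $x\in R$ of weight $m(u,1)$, $m>0$, not vanishing at $y$. For every $k\gg0$ the bundle $\LL^k$ is globally generated, so $x$ is integral over the algebra generated in height $k$. Thus some $x^d$ is a linear combination of terms $x^{d-i}h$ with $i\geq1$, where $h=\prod h_j$ has weight $im(u,1)$ and each $h_j$ is homogeneous of height $k$. The functions $h/x^i$ are regular at $y$ and have $1$ as a linear combination. So one such $h$ does not vanish at $y$.

Let $w_j$ be the weights of its factors. By \eqref{eq:zero}, no $h_j$ vanishes at $y$, and $\Psi_y(\sum w_j)=\sum\Psi_y(w_j)$. Since $u$ is a vertex at $y$, this forces $w_j=k(u,1)$ for all $j$. Using two consecutive values of $k$, we get $u\in M$, and lemma \ref{lemma:consecutive} gives the remaining condition. The last assertion now follows from proposition \ref{prop:ah}.
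\end{proof}

\begin{ex}
Let $Y$ be the blowup of $\PP^2$ at a point, with exceptional curve $E$, and let $H$ be a line missing that point. On $\Box=[-1,1]$ put $\Psi(u)=H-|u|E$. The only vertices are $-1,0,1$, where $\Psi$ is integral and base point free. So $\Psi$ is a divisorial polytope. We have $Y_u=Y$ for $0<|u|<1$, whereas $Y_0=\PP^2$.
\end{ex}

We now compare this with the definition proposed in \cite{IS}. Call a divisorial polytope \emph{ample} if $\Psi(u)$ is ample for all interior $u$. Note that the $Y_u$ are the GIT quotients of $(X,\LL)$. Ample divisorial polytopes describe exactly those $(X,\LL)$ for which the natural birational maps between the interior $Y_u$ are isomorphisms. Indeed, ampleness gives $Y_u=Y$. Conversely, if the interior $Y_u$ coincide, then $\Psi$ descends to this model, first in the interior and then everywhere by piecewise linearity.

\begin{ex}
Each of the three proposed conditions has to be changed. Let $c\geq2$.
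\begin{enumerate}
\item Ampleness in the interior is too strong. Let $\Bbbk^*$ act diagonally on $(\PP^1)^{c+1}$, polarized by $\CO(1,\ldots,1)$. Then $Y_u$ is the toric variety of the slice $\sum t_i=u$ of the cube $[0,1]^{c+1}$. This slice has $c+1$ facets for $u=1/2$ and $2c+2$ facets for $u=3/2$. The two quotients have different class groups, so no ample $\Psi$ describes this variety.
\item Semiampleness at the vertices of $\Box$ is too weak. Take Zariski's example \cite[section 2.3.A]{La} of an effective nef divisor $N$ on a smooth complex surface whose section ring is not finitely generated. Let $H$ be ample. On the triangle with vertices $(\pm1,0)$ and $(0,1)$ put $\Psi(u)=(1-|u_1|-u_2)N+u_2H$. The proposed conditions hold. But $R(\Psi)$ is not finitely generated, because its subalgebra along the ray over $u=0$ is not.
\item Integrality of each $\Psi_P$ is too weak. For distinct hyperplanes $P,Q,H\subset\PP^c$, put $\Psi(u)=\min(u,1)P+\frac u2Q+H$ on $[0,2]$. All values are ample and all graphs are integral. However, $1$ is a vertex at the points of $P\cap Q$, and $\Psi(1)$ is not integral there. So $R(\Psi)$ is not a section ring.
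\end{enumerate}
\end{ex}

For mild singularities, the last defect can always be detected on a blowup.

\begin{prop}\label{prop:klt}
Let $\Bbbk=\mathbb{C}$, let $\Psi$ be proper on a lattice polytope, and suppose that $X=\proj R(\Psi)$ underlies a klt pair. Then $\Psi$ is a divisorial polytope if and only if, on every normal projective birational model $Y'\to Y$, the graph of each coefficient of the pullback of $\Psi$ has its vertices in $M\times\ZZ$.
\end{prop}
\begin{proof}
Pulling back does not change $R(\Psi)$, so by theorem \ref{thm:main} it does not affect being a divisorial polytope. Necessity then follows by taking a general point of a prime divisor.

For sufficiency we may assume that $Y$ is smooth and that $\Psi$ has simple normal crossing support. Let $P_1,\ldots,P_r$ be the components through $y$, and let $u$ be a vertex at $y$. We claim that $u\in M$ and $\Psi_{P_i}(u)\in\ZZ$. For $r\leq1$ this is assumed. For $r\geq2$ and coprime positive integers $a_i$, a weighted blowup gives a divisor with coefficient $\sum a_i\Psi_{P_i}$, whose graph also has a vertex over $u$. Taking all $a_i=1$, and then raising one of them to $2$, proves the claim.

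Thus $\A_{(u,1)}$ has a local section not vanishing at $y$. The first half of the proof of theorem \ref{thm:main}, applied locally on $Y$, shows that $\CO(1)$ is a line bundle on $\proj_Y\A$ with section ring $R(\Psi)$. By lemma \ref{lemma:finite} there is a birational morphism $\proj_Y\A\to X$, and a power of $\CO(1)$ is the pullback of an ample bundle.

Let $f:X'\to X$ be a resolution factoring through $\proj_Y\A$. By \cite[theorem 1.1]{Ta}, a resolution of an analytic klt pair induces an isomorphism on fundamental groups. So for a small contractible neighborhood $V$ of any point of $X$, the preimage $f^{-1}(V)$ is simply connected. The pullback of $\CO(1)$ is torsion there, hence trivial. It therefore descends to an ample line bundle on $X$ with section ring $R(\Psi)$, and theorem \ref{thm:main} applies.
\end{proof}

\section{Relative Divisors}\label{sec:rel}
From now on, $S$ is a Noetherian scheme. A \emph{family of varieties} is a flat projective morphism $Y\to S$ with normal integral geometric fibers. An open subset of $Y$ is \emph{large} if its complement has codimension at least two in each fiber. Let $\K$ be the direct limit of the rings $\CO(U)$ over all fiberwise dense open $U\subset Y$. By flatness, such $U$ contain all associated points of $Y$, so the transition maps are injective.

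The following notions are standard in moduli theory; compare the Mumford divisors of \cite{Ko}.

\begin{defn}
A \emph{relative divisor} $D$ on $Y$ is a Cartier divisor on a large open subset which is zero on some fiberwise dense open subset. We identify relative divisors that agree on a large open subset, and write $D\geq0$ if $D$ is effective on one. We extend $\CO(D)$ to $Y$ by direct image, and write $H^0(Y,D)\subset\K$ for its sections. We call $D$ \emph{flat} if $\CO(D)$ is coherent, flat over $S$, and restricts to $\CO(D_s)$ on each geometric fiber.
\end{defn}

An effective relative divisor which is zero on every fiber is zero, since its local equations are units. We call a morphism $\varphi:Y\to Z$ of families \emph{birational} if it is so on each fiber. By Zariski's main theorem and flatness, it is then an isomorphism over a large open subset of $Z$. Hence $\varphi_*D$ is defined for every relative divisor $D$, although it need not be flat.

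Over a field, the next statement follows from the usual negativity lemma \cite[lemma 3.39]{KM}. In a family we also have to rule out poles with nilpotent coefficients, which no fiber detects.

\begin{prop}\label{prop:neg}
Let $S$ be affine, let $\varphi:Y\to Z$ be a birational morphism of families of varieties, and let $D$ be a flat divisor on $Y$. Suppose that on each geometric fiber $D_s=\lfloor\Delta_s\rfloor$, where $\Delta_s$ is $\QQ$-Cartier and $-\Delta_s$ is $\varphi_s$-nef. Then $H^0(Y,D)=H^0(Z,\varphi_*D)$.
\end{prop}

We reduce this to the vanishing of local cohomology on the fibers.

\begin{lemma}\label{lemma:devissage}
Let $V$ be of finite type over a Noetherian ring $A$, let $E\subset V$ be closed, and let $\F$ be a coherent sheaf on $V$, flat over $A$. If $H^i_{E_s}(V_s,\F_s)=0$ for $i\leq1$ on all geometric fibers, then $H^0(V,\F)=H^0(V\setminus E,\F)$.
\end{lemma}
\begin{proof}
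By flatness, the functors $G^i(N)=H^i_E(V,\F\otimes_AN)$ take short exact sequences to long ones. They commute with localization. We claim that $G^0$ and $G^1$ vanish on finitely generated modules; the case $N=A$ proves the lemma.

If not, choose a prime $\mathfrak p$ maximal among those with $G^i(A/\mathfrak p)\neq0$ for some $i\leq1$. For $a\notin\mathfrak p$, the module $A/(\mathfrak p,a)$ is filtered by quotients of $A$ by larger primes. Hence $G^{i-1}(A/(\mathfrak p,a))=0$, and $a$ acts injectively on $G^i(A/\mathfrak p)$. So $G^i(A/\mathfrak p)$ embeds in $G^i(\kappa(\mathfrak p))$, which vanishes by hypothesis and flat base change. This is a contradiction.
\end{proof}

In particular, an $S$-flat coherent sheaf with reflexive fibers on a family of varieties is the direct image of its restriction to any large open subset. It follows that $\CO(D)$ is well defined, and that flat divisors remain flat after base change.

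\begin{lemma}\label{lemma:vanishing}
Let $\varphi:Y\to Z$ be a projective birational morphism of normal varieties, and let $E$ be the preimage of a closed subset of codimension at least two. Let $\Delta$ be a $\QQ$-Cartier $\QQ$-divisor such that $-\Delta$ is $\varphi$-nef, and put $\F=\CO(\lfloor\Delta\rfloor)$. Then $H^i_E(Y,\F)=0$ for $i\leq1$.
\end{lemma}
\begin{proof}
Since $\F$ is torsion free, $H^0_E$ vanishes and $H^1_E$ consists of the global sections of $K/\F$ supported on $E$. Suppose that $\xi\neq0$ is such a section. Represent it on an open cover by rational functions $g_\alpha$ whose differences lie in $\F$.

Localize $Z$ at a generic point of the image of the support of $\xi$. Then $Z$ is local of dimension at least two, with maximal ideal $\mathfrak m$, and $\xi$ is nonzero and supported on the closed fiber. Replace $Y$ by the normalized blowup of $\mathfrak m\CO_Y$, and pull back $\Delta$ and $\xi$; this preserves our assumptions. Now $\mathfrak m\CO_Y=\CO(-G)$ for an effective Cartier divisor $G$. The reduced closed fiber $F$ is the support of $G$, and is connected because $Z$ is normal. The divisor $-G$ is nef on $F$. It is not numerically trivial there, since $F$ surjects onto the positive-dimensional exceptional fiber of the blowup of $\mathfrak m$.

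Let $\lambda$ be the least number such that $\Div g_\alpha+\Delta+\lambda G\geq0$ on every chart. It is rational, and positive because $\xi\neq0$. Choose $n>0$ such that $n(\Delta+\lambda G)$ is Cartier, and let $\mathcal N$ be the associated line bundle. The $g_\alpha^n$ are local sections of $\mathcal N$.

We claim that their restrictions to $F$ glue. It suffices to check this at the generic point of each component $P$ of $F$. If the section $g_\alpha^n$ does not vanish there, then
$$\ord_Pg_\alpha<-\ord_P\Delta\leq\ord_P(g_\alpha-g_\beta)$$
for every other chart $\beta$ meeting $P$. So $g_\beta/g_\alpha$ restricts to $1$ on $P$, and the claim follows.

We obtain a section of $\mathcal N|_F$, which is nonzero by the choice of $\lambda$. As $\mathcal N^{-1}$ is nef, on each component of $F$ this section is either zero or nowhere zero. By connectedness it is nowhere zero on $F$. Hence $\Delta+\lambda G$ is numerically trivial on $F$. Since $-\Delta$ and $-G$ are both nef, $G$ is numerically trivial on $F$ as well, a contradiction.
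\end{proof}

\begin{proof}[Proof of proposition \ref{prop:neg}]
Let $Z^\circ$ be a large open subset over which $\varphi$ is an isomorphism. Apply lemmas \ref{lemma:devissage} and \ref{lemma:vanishing} to $\CO(D)$ and $E=Y\setminus\varphi^{-1}(Z^\circ)$.
\end{proof}

\section{Families of Polarized $T$-Varieties}\label{sec:fam}
Now let $T=\spec\ZZ[M]$. A \emph{family of polarized $T$-varieties} is a flat proper $S$-scheme $X$ with a $T$-action over $S$ and a relatively ample linearized line bundle $\LL$, whose geometric fibers are polarized $T$-varieties. We treat the connected components of $S$ separately.

Let $\Sigma$ be a fan with support $\omega$. We call $\tau\in\Sigma$ \emph{interior} if it meets the interior of $\omega$. Suppose that a divisorial polytope $\Psi$ is linear on $\tau$, and let $e$ lie in the relative interior of $\tau$. For $w\in\tau$ and small $\varepsilon>0$ we have $\Psi(e)=\varepsilon\Psi(w)+\Psi(e-\varepsilon w)$, so $\varphi_w$ factors through $\varphi_e$. For interior $\tau$ we may thus regard $\Psi(w)$ as a semiample $\QQ$-divisor on $Y_e$.

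Consider the following data:
\begin{itemize}
\item for each interior $\tau\in\Sigma$, a family of varieties $\pi_\tau:Y_\tau\to S$. These share a fiberwise dense open subscheme $U$, whose identity extends to a morphism $Y_\rho\to Y_\tau$ whenever $\tau$ is a face of $\rho$;
\item for each interior $\tau$ and each $w\in\tau\cap\hM$, a flat divisor $D_\tau(w)$ on $Y_\tau$, compatibly with pushforward along these morphisms.
\end{itemize}
More generally, if some $\rho\in\Sigma$ contains both $\tau$ and $w$, we write $D_\tau(w)$ for the pushforward of $D_\rho(w)$ to $Y_\tau$. This is independent of $\rho$, since there is a smallest such cone.

\begin{defn}
These data form a \emph{divisorial polytope over $S$} if the following hold.
\begin{enumerate}
\item[(F1)] For each geometric point $s$ there is a divisorial polytope $\Psi_s$ on a birational model of $U_s$, linear on the cones of $\Sigma$, with the following properties. The fiber $Y_{\tau,s}$ is its model $Y_e$ for $e$ in the relative interior of $\tau$, and $D_\tau(w)_s=\lfloor\Psi_s(w)\rfloor$ for $w\in\tau$.
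\item[(F2)] $D_\tau(w)+D_\tau(w')\leq D_\tau(w+w')$ whenever all three terms are defined.
\item[(F3)] There is a $k_0$ such that for $w\in\tau$ of height at least $k_0$, the maps $\pi_{\tau*}\CO(D_\tau(w))\otimes\kappa(s)\to H^0(Y_{\tau,s},D_\tau(w)_s)$ are surjective for all $s$.
\end{enumerate}
For a lattice point $e$ in the relative interior of $\tau$, we write $Y_e=Y_\tau$ and $D(e)=D_\tau(e)$. An \emph{isomorphism} consists of an isomorphism between fiberwise dense open subsets of $U$ and $U'$, and a homomorphism $a:\hM\to\K^*$. We require that $\omega=\omega'$ and that, for every interior lattice point $e$, the first map extends to an isomorphism $Y_e\cong Y'_e$ under which $D'(e)=D(e)+\Div a(e)$.
\end{defn}

By cohomology and base change \cite[theorem III.12.11]{Ha}, the direct images in (F3) are locally free and commute with base change. Hence divisorial polytopes can be pulled back along morphisms of Noetherian schemes.

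\begin{thm}\label{thm:family}
Let $S$ be a Noetherian scheme.
\begin{enumerate}
\item For a divisorial polytope over $S$, the sheaf $R_w=\pi_{\tau*}\CO(D_\tau(w))$ does not depend on the interior cone $\tau\ni w$. The sum $R=\bigoplus R_w\chi^w$ is an algebra, and $(\proj_SR,\CO(1))$ is a family of polarized $T$-varieties with geometric fibers $\proj R(\Psi_s)$. Its formation commutes with base change.
\item Zariski locally on $S$, every family of polarized $T$-varieties arises in this way.
\item The isomorphisms between two divisorial polytopes over $S$ correspond bijectively to the isomorphisms between the associated families.
\end{enumerate}
\end{thm}

The proof needs two lemmas. All assertions are local on $S$, so we take $S$ affine and shrink it freely around the image of a geometric point $s_0$.

\begin{lemma}\label{lemma:period}
After shrinking $S$, there is an $m>0$ such that for all interior $\tau$ and all $w,e\in\tau\cap\hM$, the sheaf $\CO(D_\tau(me))$ is invertible and globally generated, and
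\begin{equation}\label{eq:period}
D_\tau(w+me)=D_\tau(w)+D_\tau(me).
\end{equation}
\end{lemma}
\begin{proof}
We may take $S$ connected. Choose a positive $m\geq k_0$ such that $\Psi_{s_0}(me)$ is Cartier and base point free on $Y_{\tau,s_0}$ for every $\tau$ and every $e$ in the Hilbert basis of $\tau$. The left side of \eqref{eq:period} minus the right side is effective by (F2), and zero on the fiber at $s_0$.

The degree of a flat divisor on the fibers, with respect to a relatively ample bundle, is constant. Indeed, it is determined by the Hilbert polynomials of its sheaf and of the structure sheaf. So our effective difference has degree zero on every fiber, and is therefore zero.

For $e$ in the Hilbert basis, $\CO(D_\tau(me))$ is invertible along the fiber at $s_0$ by flatness, and generated there by global sections by (F3). Both properties hold over a neighborhood in $S$, and then for all $e$ by \eqref{eq:period}.
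\end{proof}

For a maximal cone $\sigma\in\Sigma$ we can now extend $D_\sigma$ to all of $\hM$. Put
$$D^\sigma(w)=D_\sigma(w+me)-D_\sigma(me),$$
where $e\in\sigma\cap\hM$ is such that $w+me\in\sigma$. By lemma \ref{lemma:period}, this is a flat divisor which does not depend on $e$. It is superadditive in $w$ by (F2). Since \eqref{eq:period} forces $\Psi_s(me)$ to be integral for every $s$, its fibers are $\lfloor\Psi_s^\sigma(w)\rfloor$, where $\Psi^\sigma_s$ is the linear extension of $\Psi_s|_\sigma$.

\begin{lemma}\label{lemma:wall}
Let $\sigma,\sigma'\in\Sigma$ be maximal cones, and let $w\in\sigma\cap\hM$. Then $H^0(Y_\sigma,D^\sigma(w))\subset H^0(Y_{\sigma'},D^{\sigma'}(w))$ inside $\K$.
\end{lemma}
\begin{proof}
We first prove the inclusion when $\sigma$ and $\sigma'$ share a facet $\tau$, and $w$ is any lattice point of the closed half-space which is bounded by the span of $\tau$ and contains $\sigma$. Choose a lattice point $e\in\tau$ with $me+w\in\sigma$ and $me-w\in\sigma'$. Then choose a lattice point $e'\in\sigma'$ with $w+me+me'\in\sigma'$. Condition (F2) gives
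$$D_\tau(w+me)+D_\tau(me')\leq D_\tau(w+me+me').$$
Writing $\varphi$ and $\varphi'$ for the morphisms from $Y_\sigma$ and $Y_{\sigma'}$ to $Y_\tau$, this says that
\begin{equation}\label{eq:wall}
\varphi_*D^\sigma(w)\leq\varphi'_*D^{\sigma'}(w).
\end{equation}
Moreover $-\Psi_s^{\sigma'}(w)=\Psi_s(me-w)-\Psi_s(me)$ is nef over $Y_{\tau,s}$, because the first term is semiample and the second is pulled back from $Y_{\tau,s}$. Proposition \ref{prop:neg} thus yields
$$H^0(Y_\sigma,D^\sigma(w))\subset H^0(Y_\tau,\varphi'_*D^{\sigma'}(w))=H^0(Y_{\sigma'},D^{\sigma'}(w)).$$

In general, join a point $p$ of the interior of $\sigma$ to the interior of $\sigma'$ by a general segment. It passes from one maximal cone to the next through facets. If $p$ is close enough to $w$, then the span of no such facet strictly separates $w$ from $p$. So the first case applies at every crossing.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:family}]
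We begin with part 1. By lemma \ref{lemma:wall}, for any maximal $\sigma\ni w$ we have
$$H^0(Y_\sigma,D_\sigma(w))=\bigcap_{\sigma'}H^0(Y_{\sigma'},D^{\sigma'}(w)),$$
where $\sigma'$ runs over all maximal cones. If $\tau\ni w$ is an interior face of $\sigma$, the left side equals $H^0(Y_\tau,D_\tau(w))$ by proposition \ref{prop:neg}, since $\Psi_s(w)$ is pulled back from $Y_{\tau,s}$. So $R_w$ is well defined, and $R$ is a ring because each $D^{\sigma'}$ is superadditive.

For a maximal $\sigma$, choose finitely many sections $x_i$ generating the bundles $\CO(D_\sigma(me))$, with $e$ in the Hilbert basis. By \eqref{eq:period}, $\bigoplus_{w\in\sigma}\CO(D_\sigma(w))$ is finite over $\CO_{Y_\sigma}[x_i]$. As in lemma \ref{lemma:finite}, $\bigoplus_{w\in\sigma}R_w$ is finite over $\CO(S)[x_i]$. Hence $R$ is finitely generated.

In large heights, $R$ is flat and commutes with base change by (F3), and its geometric fibers agree with $R(\Psi_s)$ by (F1). Thus $X=\proj R$ is flat and proper with the stated fibers, and commutes with base change. By theorem \ref{thm:main}, each point of $X$ lies in some $D_+(xx')$ where $x$ and $x'$ have consecutive large heights. So $\CO(1)$ is an ample line bundle whose section ring agrees with $R$ in large heights. This proves part 1.

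For part 2, let $S$ be affine and connected, and let $R$ be the section ring of a family $(X,\LL)$. Choose homogeneous generators $x_i$, of weights $w_i$. In large heights the $R_w$ are locally free and commute with base change. In particular, all fibers have the same weight cone $\omega$. For homogeneous $h$ of positive height, $R[1/h]$ is flat over $S$ and commutes with base change.

We use variation of GIT quotients, as in \cite{Th,AH}. For $e$ interior to $\omega$, let $C_e\subset\spec R$ be the union of the sets $\{h\neq0\}$ with $h\in R_{je}$, $j>0$. Its good quotient by $\widehat T=\spec\ZZ[\hM]$ is $Y_e=\proj\bigoplus_jR_{je}$. Write $\B^e=\bigoplus_{w\in\hM}\B^e_w$ for the direct image of $\CO_{C_e}$ on $Y_e$. The scheme $Y_e$ and the coherent sheaves $\B^e_w$ are flat over $S$ and commute with base change.

The set $C_e$ is the union of the sets $\{\prod_{i\in I}x_i\neq0\}$ over all $I$ such that $e$ lies in the cone $\omega_I$ spanned by the $w_i$, $i\in I$. Choose a fan $\Sigma$ with support $\omega$ in which every $\omega\cap\omega_I$ is a union of cones. Then $C_e$, $Y_e$ and $\B^e$ depend only on the cone $\tau$ containing $e$ in its relative interior, and we index them by $\tau$. If $\tau$ is a face of $\rho$, then $C_\rho\subset C_\tau$, which gives a morphism $Y_\rho\to Y_\tau$.

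After shrinking $S$, there are homogeneous elements of large height which are nonzero on all fibers and whose weights generate $\hM$. Let $g$ be their product. Then $R[1/g]$ has a unit of every weight, so we may write
\begin{equation}\label{eq:triv}
R[1/g]=\CO(U_0)[\hM].
\end{equation}
By theorem \ref{thm:main}, the section ring of a geometric fiber is $R(\Psi_s)$ for a divisorial polytope $\Psi_s$ on some model $Y^s$ of $U_{0,s}$. By \eqref{eq:max}, the domains of linearity of its coefficients are among the $\omega_I$. So $\Psi_s$ is linear on the cones of $\Sigma$.

Let $0\neq h\in R(\Psi_s)_{je}$. In the notation of \eqref{eq:der},
$$R(\Psi_s)[1/h]_w=\bigcup_{i\gg0}H^0\big(Y^s,\Psi_s^e(w)+iZ(h)\big)\chi^w,$$
and therefore
\begin{equation}\label{eq:fiber}
(\B^e_w)_s=\varphi_{e*}\CO_{Y^s}(\lfloor\Psi_s^e(w)\rfloor).
\end{equation}
In particular, $g$ is a unit of $\B^\tau$ over the generic point of each fiber of $Y_\tau$. The image of $C_\tau\cap\{g=0\}$ in $Y_\tau$ is closed, so its complement $U_\tau$ is open and fiberwise dense. The preimage of $U_\tau$ in $C_\tau$ is an invariant open subset of $U_0\times\widehat T$. This identifies $U_\tau$ with an open subset of $U_0$, and $\B^\tau|_{U_\tau}$ with $\CO_{U_\tau}[\hM]$. We take $U=\bigcap U_\tau$.

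If $w$ and $e$ lie in a common cone of $\Sigma$, then $\Psi^e_s(w)=\Psi_s(w)$. For $w\in\tau$ this divisor descends to $Y_{\tau,s}$, so \eqref{eq:fiber} is the reflexive sheaf of $\lfloor\Psi_s(w)\rfloor$ on $Y_{\tau,s}$. Then $\B^\tau_w$ is invertible on the smooth locus of $Y_\tau\to S$, which is large, and it is trivialized on $U$. By lemma \ref{lemma:devissage}, $\B^\tau_w=\CO(D_\tau(w))$ for a flat divisor $D_\tau(w)$, and (F1) holds.

Now let $\rho$ contain both $\tau$ and $w$, and restrict to a large open subset of $Y_\tau$ over which $Y_\rho\to Y_\tau$ is an isomorphism. There, the natural map $\B^\tau_w\to\B^\rho_w$ is an isomorphism on fibers by \eqref{eq:fiber}, and hence an isomorphism by flatness. So the divisors are compatible with pushforward, and $\B^\tau_w=\CO(D_\tau(w))$ on a large open subset whenever $D_\tau(w)$ is defined. Since $\B^\tau$ is an algebra, (F2) follows.

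Finally, for $w\in\tau$ of large height, the composition
$$R_w\otimes\kappa(s)\to H^0(Y_\tau,D_\tau(w))\otimes\kappa(s)\to H^0(Y_{\tau,s},D_\tau(w)_s)$$
is bijective for all $s$. This gives (F3). By cohomology and base change, $R_w\to H^0(Y_\tau,D_\tau(w))$ is then a fiberwise bijective map of locally free modules, and so is bijective. Hence our data give back $(X,\LL)$, which proves part 2.

For part 3, note that an isomorphism of families is the same as a graded isomorphism between their rings in large heights. An isomorphism of divisorial polytopes induces an isomorphism $\K[\hM]\cong\K'[\hM]$. Given $w$, choose a lattice point $e$ interior to maximal cones $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$ which both contain $w$. Then $D_\sigma(w)=D(w+me)-D(me)$, and likewise for $D'$. So our isomorphism maps $R_w$ onto $R'_w$.

Conversely, let $e$ be an interior lattice point. By (F1) and \eqref{eq:period}, $D(me)$ is relatively ample, $Y_e=\proj\bigoplus_jR_{jme}$, and $\CO(D(e))$ is the sheaf associated to $\bigoplus_jR_{e+jme}$. An isomorphism of rings in large heights therefore identifies these schemes and sheaves. By \eqref{eq:triv}, it is induced by a unique birational isomorphism of the $U$'s and a unique homomorphism $\hM\to\K^*$. These form the required isomorphism of divisorial polytopes.
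\end{proof}

For the class of varieties envisaged in \cite{IS}, which includes all those of complexity one, a single quotient is enough.

\begin{cor}\label{cor:ample}
Locally on $S$, the families whose geometric fibers have ample divisorial polytopes correspond to pairs $(Y,D)$ as follows. Here $Y\to S$ is a family of varieties, and $D$ is a superadditive map from $\omega\cap\hM$ to flat divisors on $Y$. It satisfies (F3), and on each geometric fiber it equals $\lfloor\Psi_s\rfloor$ for an ample divisorial polytope $\Psi_s$ on $Y_s$.
\end{cor}
\begin{proof}
For such a family, the morphisms $Y_\rho\to Y_\tau$ are isomorphisms on fibers, hence isomorphisms. Applying \eqref{eq:wall} along the segment in the proof of lemma \ref{lemma:wall}, we get $D_\sigma(w)\leq D^{\sigma'}(w)$ for all maximal $\sigma\ni w$ and $\sigma'$. So $D(w)=D_\sigma(w)$ is the least of the $D^{\sigma'}(w)$, and is therefore well defined and superadditive.

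Conversely, let $(Y,D)$ be given. The degree of $\Psi_s(w)$ with respect to a relatively ample bundle is locally constant in $s$. The domains of linearity of this concave function of $w$ form a fan on whose cones every $\Psi_s$ is linear. We put $Y_\tau=Y$ and apply theorem \ref{thm:family}.
\end{proof}

\begin{ex}
We deform the first example of section \ref{sec:dpoly} to see that one quotient is not enough in general. Over $S=\spec\Bbbk[t]$, let $Y_+$ and $Y_-$ be the blowups of $\PP^2_S$ along the sections $(0:0:1)$ and $(0:t:1)$, with exceptional divisors $E_+$ and $E_-$. Let $H$ be the line where the last coordinate vanishes. Subdivide $[-1,1]$ at $0$. Assign $Y_+$ and $Y_-$ to the two halves and $\PP^2_S$ to the origin, and put
$$D(\pm a,k)=kH-aE_\pm\qquad(0\leq a\leq k).$$
Condition (F1) holds with $\Psi_t(u)=H-\max(u,0)E_+-\max(-u,0)E_-$, which is $H-|u|E$ at $t=0$. Condition (F2) holds with equality. Condition (F3) holds because each space of sections has a monomial basis in coordinates adapted to the relevant center.

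We thus obtain a family of polarized threefolds of complexity two. No family of varieties birationally dominates both $Y_+$ and $Y_-$ over $\PP^2_S$. On such a family, the intersection number of the pullbacks of $E_+$ and $E_-$ would be constant, whereas it is $0$ for $t\neq0$ and $-1$ for $t=0$.
\end{ex}

\begin{remark}
Neither (F2) nor (F3) follows from the other conditions. Take $\Box=[0,1]$. On $\PP^1$ over $\Bbbk[\varepsilon]/(\varepsilon^2)$, with coordinate $z$, start from $D(a,k)=k\cdot\infty$ and add $\Div(1+\varepsilon/z)$ to a single value. This preserves (F1) and (F3), but destroys (F2). On a family of smooth curves, put $D(a,k)=aN$ for a relative divisor $N$ of positive degree for which $h^0(N_s)$ jumps. Then (F1) and (F2) hold, but (F3) fails in the weights $(1,k)$.
\end{remark}

\end{document}
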